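\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\M}{\bm{M}}
\newcommand{\eps}{\varepsilon}

\title{Unconditionally stable splitting methods of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting methods advance $u'=(L_1+\dots+L_m)u$ by treating one operator at a time.
Classical schemes of order two are stable for every step size, even if the operators do not commute.
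We determine when this is possible at higher order.
If the operators are sectorial with a common angle $\alpha<\pi/2$, every order is attained by a contractive one-step method.
It is a spectral deferred correction method with inconsistent, sweep-dependent diagonal weights, and it needs only real implicit Euler solves with single operators.
A variant uses only forward flows.
If the operators are merely dissipative, we prove that the order cannot exceed two.
This barrier covers multistage and multistep methods built from holomorphic functions of the single operators, with arbitrary weights.
Already for $2\times2$ matrices, order three forces the step size restriction of an explicit method.
\end{abstract}

\section{Introduction}\label{sec:intro}

Splitting has been a standard way to integrate large evolution problems since the alternating direction implicit (ADI) method of Peaceman and Rachford~\cite{PR}.
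Its descendants include the Douglas--Gunn schemes~\cite{DG}, Strang's product formula~\cite{Strang}, parallel splitting~\cite{LNT}, approximate matrix factorisation~\cite{GHHP} and multi-implicit deferred corrections~\cite{BLM}.
Surveys are given in~\cite{HV,BCM}.

For stiff problems, the attraction is that cheap subproblems can be combined with unconditional stability.
If $L_1$ and $L_2$ generate contraction semigroups, Strang's formula is a contraction for every step size, however badly the operators fail to commute.
But its order is only two.
Whether higher order is compatible with such stability could depend on four choices.
\begin{enumerate}
\item The functions of a single operator that the method evaluates, such as flows, resolvents or the operator itself.
\item The way they are combined: one product, a convex combination of products, or a combination with arbitrary weights.
\item The number of values passed from one step to the next.
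\item The class of operators. Parabolic problems lead to sectorial operators, while transport and damped waves lead to general dissipative ones.
\end{enumerate}

We show that, once arbitrary weights are admitted, the last choice decides the matter.
For every sector of half-angle $\alpha<\pi/2$ there are contractive one-step methods of every order.
They can be built from real resolvents (Theorem~\ref{thm:sdc}) or from forward flows (Theorem~\ref{thm:flows}).
For dissipative operators the maximal order is two, whatever the first three choices are (Theorem~\ref{thm:barrier}).
Table~\ref{tab} collects these results.
They are the analogues for splitting of Dahlquist's second barrier~\cite{Dahlquist} and of the existence of $A(\alpha)$-stable multistep methods of every order~\cite{GS}.

\begin{table}[ht]
\centering
\begin{tabular}{l||c|c|}
methods & sectorial, $\alpha<\pi/2$ & dissipative\\ \hline\hline
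forward flows, nonnegative weights~\cite{Sheng} & 2 & 2\\ \hline
forward flows, real weights & $\bm\infty$ & $\bm 2$\\ \hline
real resolvents, real weights & $\bm\infty$ & $\bm 2$\\ \hline
holomorphic functions, complex weights, multistep & $\bm\infty$ & $\bm 2$\\ \hline
\end{tabular}
\caption{Supremum of the orders of unconditionally stable splitting methods for noncommuting operators. Bold entries are established in this paper.}
\label{tab}
\end{table}

\paragraph{Related work on high-order splitting.}
Sheng~\cite{Sheng} proved that a combination of products of flows with nonnegative times and nonnegative weights has order at most two; see also~\cite{Suzuki,GK}.
These sign conditions are sufficient for stability but not necessary, so his theorem leaves the stability question open.
Negative times give high order for skew-adjoint operators~\cite{Yoshida}.
Complex times do so for analytic semigroups, provided they lie in the sector of analyticity~\cite{CCDV,HO}.
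Extrapolation keeps the times positive at the price of negative weights.
Its stability for noncommuting operators was studied by Schatzman~\cite{Schatzman}, and convergence is known when only one part is stiff~\cite{Descombes,DRV}.

High-order methods based on resolvents are constructed in~\cite{GHHP,SRS,BC}, and by deferred corrections in~\cite{BLM,HZ,CLX}.
Their stability is mostly examined numerically or on scalar test equations, which presuppose commuting operators.
Closest to our positive results are the works of Ribot and Schatzman~\cite{RS} and of Rosales et al.~\cite{RSSZ}.
They obtain unconditional stability beyond order two by giving the implicit part a large weight, a device that we also use.
Their methods, however, solve with one self-adjoint operator that controls the whole problem.
We know of no earlier barrier that follows from stability alone.
Nor do we know of a method of order above two, with real solves or real forward flows, that was proved contractive for all sectorial splittings.

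\paragraph{Inconsistent sweeps.}
Spectral deferred corrections (SDC)~\cite{DGR} approximate a collocation method by sweeps, each defined by an error equation discretisation (EED).
We start from the idea of Bronasco, Fregin, Ruprecht and Vilmart~\cite{BFRV}.
A sweep gains an order whether or not its EED is consistent, so an implicit diagonal EED that changes from sweep to sweep is a free design parameter.
Earlier forms of this observation appear in~\cite{HS,HZ,CLGR}.
In~\cite{BFRV} the freedom is used to gain two orders per sweep for an unsplit problem.
Here it is used to decouple the operators and to make the method contractive.

\paragraph{Structure of the paper.}
Section~\ref{sec:methods} introduces split SDC and the general class of splitting methods.
Section~\ref{sec:sect} proves contractivity and convergence for sectorial operators.
Section~\ref{sec:barrier} proves the barrier and can be read independently of Section~\ref{sec:sect}.

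\section{Splitting methods and deferred corrections}\label{sec:methods}

Consider the split problem
\begin{equation}\label{eq:ivp}
u'=f_1(t,u)+\dots+f_m(t,u).
\end{equation}
Stability refers to the linear case $f_\nu(t,u)=L_\nu(t)u$ on a complex Hilbert space $\mathcal H$.

\begin{definition}[operator classes]
A densely defined operator $L$ is \emph{dissipative} if $I-L$ is onto and $D(v):=-\re\langle Lv,v\rangle\ge0$ on its domain.
For $0\le\alpha<\pi/2$, it is \emph{$\alpha$-sectorial} if moreover $|\im\langle Lv,v\rangle|\le D(v)\tan\alpha$.
\end{definition}

Both classes are invariant under multiplication by positive numbers.
The case $\alpha=0$ consists of the nonpositive self-adjoint operators.
If $L$ is dissipative and $\gamma>0$, then $(I-\gamma L)^{-1}$ and $e^{\gamma L}$ are contractions.
If $L$ is $\alpha$-sectorial, then for $v,w$ in its domain~\cite[Section VI.1.2]{Kato},
\begin{equation}\label{eq:cs}
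|\langle Lv,w\rangle|\le\mu\,D(v)^{1/2}D(w)^{1/2},\qquad \mu:=1+\tan\alpha .
\end{equation}

Let $a_{ij},b_i,c_i$ be the coefficients of the $s$-stage Gauss collocation method, which has order $2s$ and positive weights.
We keep a separate stage value for each node $i$ and each operator $\nu$.
Given $\gamma_1,\dots,\gamma_K>0$, set $F^0_{i\nu}=0$ and compute, for $k=1,\dots,K$,
\begin{equation}\label{eq:sweep}
Y^k_{i\nu}=u_n+\sum_{j=1}^s\sum_{\nu'=1}^m a_{ij}F^{k-1}_{j\nu'}+\gamma_k\big(F^k_{i\nu}-F^{k-1}_{i\nu}\big),
\qquad F^k_{i\nu}=\Delta t\,f_\nu(t_n+c_i\Delta t,Y^k_{i\nu}).
\end{equation}
The step is completed by
\begin{equation}\label{eq:update}
u_{n+1}=u_n+\sum_{i=1}^s\sum_{\nu=1}^m b_iF^K_{i\nu}.
\end{equation}
We call \eqref{eq:sweep}--\eqref{eq:update} \emph{split SDC}.
A sweep consists of $sm$ independent implicit Euler solves, each involving a single $f_\nu$.

\begin{remark}
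For $m=1$ this is SDC in the sense of~\cite{BFRV}, with the inconsistent EEDs $\gamma_kI$.
For constant $L_\nu$, $K=1$ and $\gamma_1=m$ it is the parallel splitting $\frac1m\sum_\nu(I-m\Delta tL_\nu)^{-1}$ of~\cite{LNT}.
\end{remark}

\subsection{General splitting methods}

Let the $L_\nu$ be constant matrices, and write $X_\nu=\Delta t\,L_\nu$ and $X=(X_1,\dots,X_m)$.
A \emph{block} is a function that is holomorphic on an open set containing the closed left half-plane.

\begin{definition}[splitting method]\label{def:method}
A splitting method with $r$ values and \emph{length} $\ell$ is a recursion $U_{n+1}=\M(X)U_n$ with
\[
\M(X)=\sum_{j=1}^N B_j\otimes\varphi_{j1}(X_{\nu_{j1}})\cdots\varphi_{j\ell}(X_{\nu_{j\ell}}),
\]
where the matrices $B_j\in\C^{r\times r}$, the blocks $\varphi_{jk}$ and the indices $\nu_{jk}$ are fixed.
\end{definition}

This includes products of flows with real or complex times and their linear combinations.
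It also includes ADI and approximately factorised methods, their multistep versions, and split SDC, which has length $K$.
It excludes solves with $X_1+X_2$ and flows of commutators.
Order is defined relative to a starting procedure, as is usual for general linear methods.

\begin{definition}[order]\label{def:order}
The method has \emph{order} $p$ if $1$ is a simple eigenvalue of the $r\times r$ matrix $\M(0)$ and there is a column $\Phi$ of $r$ noncommutative polynomials, with $\Phi(0)\ne0$, such that
\[
\M(X)\Phi(X)=\Phi(X)\,e^{X_1+\dots+X_m}+\Oh(\|X\|^{p+1})
\]
for matrices of each size.
\end{definition}

The usual order of a one-step method corresponds to $r=1$ and $\Phi=I$.

\section{Stability analysis for sectorial operators}\label{sec:sect}

\subsection{Order and contractivity of split SDC}

We first record that the weights $\gamma_k$ do not affect the guaranteed order.
This is the split counterpart of~\cite[Theorem 1]{BFRV}.

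\begin{proposition}\label{prop:order}
For smooth $f_\nu$ in finite dimensions and any fixed $\gamma_1,\dots,\gamma_K$, split SDC has order at least $\min(K,2s)$.
\end{proposition}
\begin{proof}
Let $Y^*_i$ be the collocation stages and $F^*_{i\nu}=\Delta t f_\nu(t_n+c_i\Delta t,Y^*_i)$.
Then $F^*$ is a fixed point of every sweep.
For small $\Delta t$, the errors $e_k=\max_{i,\nu}\|F^k_{i\nu}-F^*_{i\nu}\|$ therefore satisfy $e_k\le C\Delta t\,(e_{k-1}+e_k)$.
Since $e_0=\Oh(\Delta t)$, we get $e_K=\Oh(\Delta t^{K+1})$.
So \eqref{eq:update} differs from the collocation update by $\Oh(\Delta t^{K+1})$.
\end{proof}

The weights can thus be chosen for stability.
We let the first sweep supply dissipation and make the later sweeps too weak to undo it.

\begin{theorem}\label{thm:sdc}
Let $0\le\alpha<\pi/2$ and $K\ge2$, and choose
\begin{equation}\label{eq:weights}
\gamma_1=m,\qquad \gamma_2=\dots=\gamma_K=\Gamma\ge 8\mu^2mK^2 .
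\end{equation}
If all $L_\nu(t)$ are $\alpha$-sectorial, then split SDC is well defined and satisfies $\|u_{n+1}\|\le\|u_n\|$ for every $\Delta t>0$ and every $s$.
In particular, $K=p$ and $s=\lceil p/2\rceil$ give a contractive method of order $p$.
\end{theorem}

The operators may be unbounded, need not commute, and may depend on $t$ in any way.

\begin{proof}
Equip $\mathcal H^{sm}$ with the inner product $\langle V,W\rangle=\sum_{i,\nu}b_i\langle V_{i\nu},W_{i\nu}\rangle$.
The direct sum $\bm X$ of the operators $\Delta tL_\nu(t_n+c_i\Delta t)$ is $\alpha$-sectorial.
Write $D(V)=-\re\langle\bm XV,V\rangle$.
Let $\bm u$ be the array with all entries $u_n$, and let $(\mathcal AV)_{i\nu}=\sum_{j,\nu'}a_{ij}V_{j\nu'}$.
Then \eqref{eq:sweep} reads
\[
Y^k=\bm u+\mathcal AF^{k-1}+\gamma_k(F^k-F^{k-1}),\qquad F^k=\bm XY^k,
\]
which is uniquely solvable because $I-\gamma_k\bm X$ is invertible.

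If $v(t)$ is the polynomial of degree less than $s$ with $v(c_j)=v_j$, exactness of Gauss quadrature gives
\[
\Big\|\sum_ja_{ij}v_j\Big\|^2=\Big\|\int_0^{c_i}v\,dt\Big\|^2\le\int_0^1\|v\|^2dt=\sum_jb_j\|v_j\|^2 .
\]
Taking $v_j=\sum_{\nu'}V_{j\nu'}$ and using $\sum_{i,\nu}b_i=m$, we find $\|\mathcal A\|\le m$.

We compare each sweep with the first one. Put
\[
\beta=\|F^1\|,\qquad Z^k=Y^k-Y^1,\qquad W^k=Z^k-\Gamma\bm XZ^k .
\]
Then $\bm XZ^k=F^k-F^1$ and $W^1=0$.
The two identities
\[
\|W^k\|^2=\|Z^k\|^2+2\Gamma D(Z^k)+\Gamma^2\|\bm XZ^k\|^2=\|Z^k+\Gamma\bm XZ^k\|^2+4\Gamma D(Z^k)
\]
show that
\begin{equation}\label{eq:W}
\|\bm XZ^k\|\le\frac{\|W^k\|}{\Gamma},\qquad D(Z^k)\le\frac{\|W^k\|^2}{4\Gamma}.
\end{equation}
Subtracting $Y^1=\bm u+mF^1$ from sweep $k\ge2$ gives
\[
W^k=(\mathcal A-m)F^1+(\mathcal A-\Gamma)\bm XZ^{k-1},
\]
so $\|W^k\|\le2m\beta+(1+m/\Gamma)\|W^{k-1}\|$.
Since $m/\Gamma\le K^{-2}$, we obtain
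\[
\|W^K\|\le2m\beta(K-1)e^{1/K}\le2mK\beta .
\]
With \eqref{eq:weights}, \eqref{eq:W} and $K\ge2$, this yields
\begin{equation}\label{eq:small}
\|\bm XZ^K\|\le\tfrac18\beta,\qquad \mu^2D(Z^K)\le\tfrac18m\beta^2 .
\end{equation}

By \eqref{eq:update} and the Cauchy--Schwarz inequality,
\[
\|u_{n+1}\|^2-\|u_n\|^2\le2\re\langle F^1,\bm u\rangle+2\re\langle\bm XZ^K,\bm u\rangle+m\|F^K\|^2 .
\]
We insert $\bm u=Y^1-mF^1$ and use \eqref{eq:cs} and \eqref{eq:small}:
\begin{align*}
2\re\langle F^1,\bm u\rangle&=-2D(Y^1)-2m\beta^2,\\
2\re\langle\bm XZ^K,\bm u\rangle&\le D(Y^1)+\mu^2D(Z^K)+2m\beta\|\bm XZ^K\|\le D(Y^1)+\tfrac38m\beta^2,\\
m\|F^K\|^2&\le\tfrac{81}{64}m\beta^2 .
\end{align*}
The sum is at most $-D(Y^1)-\frac{23}{64}m\beta^2\le0$.
\end{proof}

\begin{example}
For two self-adjoint operators, $s=2$ and $(\gamma_1,\gamma_2,\gamma_3)=(2,144,144)$ give a contractive method of order three.
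It takes three rounds of four independent solves.
\end{example}

\begin{remark}
For $m\ge2$ the length $p$ is the least possible for a one-step method of order $p$ with $\Phi=I$.
Indeed, the alternating word $X_1X_2X_1\cdots$ with $p$ letters occurs in $e^{X_1+X_2}$, but in no product of fewer than $p$ blocks.
So no choice of weights in \eqref{eq:sweep} gives the two orders per sweep that~\cite{BFRV} obtains without splitting.
\end{remark}

\subsection{Methods built from forward flows}

The same design works with flows, which is the setting of Sheng's theorem.
From now on the $L_\nu$ do not depend on $t$.
Start from the first-order method $S_1=\frac1m\sum_\nu e^{mX_\nu}$ and put $\Theta_\nu=I-e^{\Gamma X_\nu}$ with $\Gamma\ge m$.
In the formal series $e^{X_1+\dots+X_m}-S_1$, substitute $X_\nu=\Gamma^{-1}\log(I-\Theta_\nu)$.
Let $Q$ be the sum of the resulting terms of degree at most $p$ in the $\Theta_\nu$, and define
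\begin{equation}\label{eq:flows}
u_{n+1}=Su_n,\qquad S=S_1+Q .
\end{equation}
This is a real linear combination of products of flows with positive times.

\begin{theorem}\label{thm:flows}
The method \eqref{eq:flows} has order $p$.
For each $\alpha<\pi/2$ there is $\Gamma_0=\Gamma_0(p,m,\alpha)$ such that, if $\Gamma\ge\Gamma_0$, then $\|S\|\le1$ for all $\alpha$-sectorial $X_1,\dots,X_m$.
\end{theorem}

The proof rests on the following estimate.

\begin{lemma}\label{lem:flow}
Let $L$ be $\alpha$-sectorial, $u\in\mathcal H$ and $\delta=\|u\|^2-\|e^Lu\|^2$.
For $t\ge1$, both $\|(I-e^{tL})u\|$ and $\|(I-e^{tL})^*u\|$ are at most $4\mu\sqrt{t\delta}$.
\end{lemma}
\begin{proof}
By density we may take $u$ in the domain of $L$.
Since $\int_0^1D(e^{t'L}u)\,dt'=\delta/2$, there is $t_0\in[0,1]$ such that $v=e^{t_0L}u$ satisfies $D(v)\le\delta/2$.
By \eqref{eq:cs},
\[
\|u-v\|^2=\|u\|^2-\|v\|^2+2\re\int_0^{t_0}\langle Le^{t'L}u,v\rangle\,dt'\le(1+\mu)\delta .
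\]
Next,
\[
\frac{d}{dt}\|e^{tL}v-v\|^2\le-2D(e^{tL}v)+2\mu D(e^{tL}v)^{1/2}D(v)^{1/2}\le\tfrac12\mu^2D(v),
\]
so $\|(I-e^{tL})v\|\le\frac\mu2\sqrt{t\delta}$.
For a unit vector $w$ in the domain we have $\int_0^tD(e^{t'L}w)\,dt'\le\frac12$, and hence
\[
|\langle(I-e^{tL})w,v\rangle|\le\mu D(v)^{1/2}\int_0^tD(e^{t'L}w)^{1/2}dt'\le\tfrac\mu2\sqrt{t\delta}.
\]
Thus $\|(I-e^{tL})^*v\|$ obeys the same bound.
Replacing $v$ by $u$ adds at most $2\sqrt{(1+\mu)\delta}\le3\mu\sqrt{t\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
The discarded terms have degree above $p$ in the $\Theta_\nu$, hence also in the $X_\nu$.
This gives the order.

Let $C$ denote constants depending only on $p,m,\alpha$.
The series $e^{X_1+\dots+X_m}-S_1$ starts at degree two, and the substitution multiplies its part of degree $k$ by $\Gamma^{-k}$.
As $\|\Theta_\nu\|\le2$, we can write
\[
Q=\sum_{\nu,\nu'}\Theta_\nu Q_{\nu\nu'}\Theta_{\nu'},\qquad\|Q_{\nu\nu'}\|\le C\Gamma^{-2}.
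\]
Let $\delta=\sum_\nu(\|u\|^2-\|e^{mX_\nu}u\|^2)$.
Convexity gives $\|S_1u\|^2\le\|u\|^2-\delta/m$.
Lemma~\ref{lem:flow}, applied to $L=mX_\nu$ with $t=1$ and $t=\Gamma/m$, gives
\[
\|S_1u-u\|\le C\sqrt\delta,\qquad\|Qu\|\le C\Gamma^{-3/2}\sqrt\delta,\qquad|\langle Qu,u\rangle|\le C\Gamma^{-1}\delta .
\]
Expanding $\|S_1u+Qu\|^2$, we find $\|Su\|^2\le\|u\|^2-\delta/m+C\delta/\Gamma$.
It suffices to take $\Gamma\ge Cm$.
\end{proof}

Contractivity gives convergence for unbounded operators, under the type of regularity assumption used in~\cite{HO2}.

\begin{corollary}\label{cor:conv}
Let the $L_\nu$ be $\alpha$-sectorial and let $u\in C^{p+1}([0,T];\mathcal H)$.
Suppose that $u(t)$ lies in the domain of every product $w$ of $p+1$ of the $L_\nu$, with $\|w\,u(t)\|\le C_u$, and that $u^{(k)}=(L_1+\dots+L_m)^ku$ for $k\le p+1$.
Then the methods of order $p$ from Theorems~\ref{thm:sdc} and~\ref{thm:flows}, started at $u(0)$, satisfy
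\[
\|u_n-u(t_n)\|\le C\,C_u\,t_n\,\Delta t^p\qquad(t_n\le T),
\]
where $C$ depends only on $p$, $m$ and $\Gamma$.
\end{corollary}
\begin{proof}
Both methods are polynomials in contractions $\varphi(X_\nu)$ with $\varphi(z)=(1-\gamma z)^{-1}$ or $\varphi(z)=e^{\gamma z}$.
In either case $\varphi(X_\nu)v$ differs from its Taylor polynomial of degree $k-1$ by at most $\gamma^k\|X_\nu^kv\|$.
Apply each product to $u(t_n)$ and expand its factors from right to left, up to total degree $p$.
Every remainder is bounded by $CC_u\Delta t^{p+1}$.
By the order conditions, the retained terms add up to $\sum_{k\le p}\Delta t^ku^{(k)}(t_n)/k!$.
So the local error is at most $CC_u\Delta t^{p+1}$, and contractivity lets us sum the local errors.
\end{proof}

\begin{remark}
The error constants grow like $\Gamma^{p-1}$ and have not been optimised.
Theorems~\ref{thm:sdc} and~\ref{thm:flows} settle existence, and we make no claim of practical efficiency.
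As for other splitting methods, boundary conditions can violate the assumption of Corollary~\ref{cor:conv}.
\end{remark}

\section{Order barrier for dissipative operators}\label{sec:barrier}

The weight $\Gamma$ in \eqref{eq:weights} blows up as $\alpha\to\pi/2$.
The main result of this section shows that no construction survives this limit.
It suffices to treat $m=2$, since further operators can be set to zero.
We write $\rho$ for the spectral radius.

\begin{theorem}\label{thm:barrier}
Let $\M$ be a splitting method of length $\ell$ and order at least three, with any number of values.
For every $\kappa>\ell$ there are dissipative $X_1,X_2\in\C^{2\times2}$ with $\|X_1\|,\|X_2\|\le\kappa$ and $\rho(\M(X_1,X_2))>1$.
\end{theorem}

The proof is given in Section~\ref{sec:rigid}. We first draw two consequences.

\begin{corollary}
Let $\M$ have order at least three.
\begin{enumerate}
\item There is $\alpha<\pi/2$ such that $\rho(\M(X))>1$ for a pair of $\alpha$-sectorial matrices.
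\item There are fixed dissipative operators $L_1,L_2$ for which $k$ steps of size $1/k$ amplify some initial data by at least $\rho_0^k$, where $\rho_0>1$ does not depend on $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $X_1,X_2$ from Theorem~\ref{thm:barrier}.
For $\delta>0$ the matrices $X_\nu-\delta I$ are sectorial, and the spectral radius is continuous.
This proves the first claim.
For the second, let $L_\nu=\bigoplus_{k\ge1}kX_\nu$ and take an eigenvector of $\M(X)$ in the $k$th summand.
\end{proof}

\begin{remark}
Both numbers in the theorem have the right size.
Strang's formula has order two and is contractive for all dissipative operators.
The explicit three-stage Runge--Kutta method of order three, applied to $X_1+X_2$ in $N$ substeps, has length $\ell=3N$.
Its stability domain contains a left half-disc, so $\rho\le1$ for all dissipative pairs with $\|X_\nu\|\le c\,\ell$, where $c>0$ is an absolute constant.
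Beyond order two, resolvents and flows thus improve the worst-case step size of an explicit method by at most a constant factor.
\end{remark}

\begin{remark}
Like Dahlquist's barrier, the theorem concerns the values that are propagated.
It does not forbid running a second-order method with several step sizes and extrapolating only the final results.
\end{remark}

\subsection{The characteristic function for $2\times2$ problems}

Fix a method of order at least three.
Let $\Omega$ be a connected open set, containing the closed left half-plane, on which all its blocks are holomorphic.
The first lemma is a linear version of the underlying one-step method of~\cite{Stoffer}.

\begin{lemma}\label{lem:under}
For $d\times d$ matrices $X_1,X_2$ near zero there is a holomorphic matrix function
\[
\Lambda(X)=X_1+X_2+\Oh(\|X\|^4)
\]
such that the eigenvalues of $\M(X)$ near $1$ are, with multiplicities, those of $e^{\Lambda(X)}$.
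\end{lemma}
\begin{proof}
The Riesz projector $\Pi(X)$ of $\M(X)$ for the eigenvalues near $1$ is holomorphic and has rank $d$.
At $X=0$ the matrix $W=\Pi\Phi$ equals $\Phi(0)\otimes I$.
For small $X$ its columns are therefore a basis of the range of $\Pi$, and $\M W=WS$ defines a holomorphic $d\times d$ matrix $S$.
Now
\[
W(S-e^{X_1+X_2})=\Pi(\M\Phi-\Phi e^{X_1+X_2})=\Oh(\|X\|^4),
\]
so we can take $\Lambda=\log S$.
\end{proof}

For a pair of scalars $\xi=(\xi_1,\xi_2)\in\Omega^2$, put $\psi(\sigma;\xi)=\det(e^\sigma I-\M(\xi))$.
By Lemma~\ref{lem:under} with $d=1$, near $(\sigma,\xi)=(0,0)$ we have
\begin{equation}\label{eq:psi}
\psi(\sigma;\xi)=E(\sigma,\xi)\,(\sigma-\lambda(\xi)),\qquad\lambda(\xi)=\xi_1+\xi_2+\Oh(|\xi|^4),
\end{equation}
where $E$ is holomorphic and does not vanish.

Next consider matrices of the form
\begin{equation}\label{eq:proj}
X_\nu=\xi_\nu P_\nu+\eta_\nu(I-P_\nu),\qquad\tau:=1-\tr(P_1P_2),
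\end{equation}
where $\xi,\eta\in\Omega^2$ and $P_1,P_2$ are rank-one projectors on $\C^2$, not necessarily orthogonal.
Every $\tau\in\C$ occurs: take $P_1=\diag(1,0)$ and $P_2=vv^T$ with $v=(\cos\vartheta,\sin\vartheta)^T$, $\vartheta\in\C$, so that $\tau=\sin^2\vartheta$.
For $\tau\in[0,1]$ we can take $\vartheta$ real, and then both projectors are orthogonal.
A direct computation gives
\begin{equation}\label{eq:det}
\det(X_1+X_2)=(\xi_1+\xi_2)(\eta_1+\eta_2)+\tau(\eta_1-\xi_1)(\eta_2-\xi_2).
\end{equation}
The splitting structure enters the proof only through the next lemma.

\begin{lemma}\label{lem:poly}
For the matrices \eqref{eq:proj}, $\tr\M(X)^n$ is a polynomial in $\tau$ of degree at most $n\ell/2$, with coefficients that are holomorphic functions of $(\xi,\eta)\in\Omega^4$.
Moreover, for $(\sigma,\xi)$ near $(0,0)$, $\eta\in\Omega^2$ and $\tau\in\C$,
\begin{equation}\label{eq:char}
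\frac{\det(e^\sigma I-\M(X))}{E(\sigma,\xi)}=(\sigma-\lambda(\xi))\,\psi(\sigma;\eta)+\tau\,g(\sigma,\xi,\eta,\tau)
\end{equation}
with a holomorphic function $g$.
\end{lemma}
\begin{proof}
Each block satisfies $\varphi(X_\nu)=\varphi(\eta_\nu)I+(\varphi(\xi_\nu)-\varphi(\eta_\nu))P_\nu$.
Hence $\tr\M^n$ is a combination, with holomorphic coefficients, of traces of products of at most $n\ell$ projectors.
By idempotency and cyclicity, each such trace equals $2$, $1$ or $\tr(P_1P_2)^k=(1-\tau)^k$ with $k\le n\ell/2$.

By Newton's identities, $\det(e^\sigma I-\M)$ is also a polynomial in $\tau$ with holomorphic coefficients.
Taking $P_1=P_2$ shows that its constant term is $\psi(\sigma;\xi)\psi(\sigma;\eta)$.
Now use \eqref{eq:psi}.
\end{proof}

\subsection{Rigidity of stable methods}\label{sec:rigid}

Throughout this subsection we assume that, for some $\kappa>0$,
\begin{equation}\label{eq:stable}
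\rho(\M(X))\le1\quad\text{for all dissipative }X_1,X_2\in\C^{2\times2}\text{ with }\|X_\nu\|\le\kappa .
\end{equation}
We have to show that $\kappa\le\ell$.
The test problem is
\begin{equation}\label{eq:test}
X_1=\begin{pmatrix}x&-\eps\\ \eps&y_1\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&\eps\\ -\eps&y_2\end{pmatrix},\qquad y=(y_1,y_2)=(\theta z,(1-\theta)z),
\end{equation}
with $0<\theta<1$.
Both matrices are dissipative if $x$ is imaginary, $\eps$ is real and $\re z\le0$.
Their sum is $\diag(x,z)$, so the exact flow does not depend on $\eps$.

Let $z\ne0$ be small and complex, and let $x,\eps\in\C$ satisfy $|x|\le|z|/2$ and $|\eps|\le|z|$.
Then $\Lambda(X)=\diag(x,z)+\Oh(|z|^4)$, uniformly in $\theta$.
By Gershgorin's theorem, the eigenvalue $\sigma$ of $\Lambda(X)$ nearest to $x$ is simple and satisfies
\begin{equation}\label{eq:gersh}
\sigma=x+\Oh(|z|^4).
\end{equation}
It is holomorphic in $(x,\eps,z)$.
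It is even in $\eps$, because conjugation by $\diag(1,-1)$ reverses the sign of $\eps$ and preserves the spectrum of $\M(X)$.
At $\eps=0$ it equals $\lambda(x,0)=x+\Oh(|x|^4)$.
For fixed $\theta$ and $z$ we can therefore write
\begin{equation}\label{eq:exp}
\sigma=x+\eps^2\big(q_0(z)+q_1(z)\,x\big)+\Oh(|x|^4+|\eps|^4).
\end{equation}

Stability forces these two error coefficients to vanish identically.
The argument is an elementary form of boundary rigidity for holomorphic maps, compare~\cite{BK}.

\begin{lemma}\label{lem:rigid}
Under \eqref{eq:stable}, $q_0\equiv q_1\equiv0$ for every $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
Cauchy's estimates applied to \eqref{eq:gersh} give $q_0(z)=\Oh(|z|^2)$ and $q_1(z)=\Oh(|z|)$.
So both functions extend holomorphically to a disc around $z=0$.

Let $\re z<0$.
By \eqref{eq:stable}, $\re\sigma\le0$ for small imaginary $x$ and small real $\eps$.
Taking $x=0$ and $\eps\to0$ in \eqref{eq:exp} gives $\re q_0(z)\le0$.
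Suppose that $q_0(z)=cz^k+\Oh(|z|^{k+1})$ with $c\ne0$.
Since $k\ge2$, there is a ray in the open left half-plane on which $\re(cz^k)>0$, a contradiction.
Hence $q_0\equiv0$.

Now take $x=\pm i\eps$.
Then $\re\sigma=\mp\eps^3\im q_1(z)+\Oh(\eps^4)$, so $q_1$ is real on the left half-disc.
It is therefore constant, and $q_1(0)=0$.
\end{proof}

\begin{example}
The eigenvalues $e^\sigma$ of the Peaceman--Rachford method solve
\[
\det\big(2\tanh(\sigma/2)(I+X_1X_2/4)-X_1-X_2\big)=0 .
\]
For \eqref{eq:test}, the coefficient of $\eps^2$ in $\sigma$ is $-x/4+\Oh(|x|^2)$.
Thus $q_0=0$ and $q_1$ is a nonzero real constant, which order two permits and order three excludes.
\end{example}

Lemma~\ref{lem:rigid} concerns small matrices.
We now turn it into an identity that can be continued to large ones.
For small $x$ and any $y\in\Omega^2$, define
\[
G(x,y)=g\big(x,(x,0),y,0\big),\qquad
\Xi(x,y)=(y_1-x)\,y_2\,\psi(x;y)+(y_1+y_2-x)\,G(x,y).
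\]

\begin{lemma}\label{lem:Xi}
Under \eqref{eq:stable}, $\Xi(0,y)=\partial_x\Xi(0,y)=0$ for all $y\in\Omega^2$.
\end{lemma}
\begin{proof}
Fix small negative numbers $y_1,y_2$.
They have the form \eqref{eq:test} with $z=y_1+y_2$, and $\psi(0;y)\ne0$ by \eqref{eq:psi}.
For small $x$ and $\eps$, each matrix in \eqref{eq:test} has distinct eigenvalues, so the pair has the form \eqref{eq:proj}.
Up to terms $\Oh(|\eps|^4)$,
\[
\xi_1=x+\frac{\eps^2}{y_1-x},\qquad\eta_1=y_1-\frac{\eps^2}{y_1-x},\qquad
\xi_2=\frac{\eps^2}{y_2},\qquad\eta_2=y_2-\frac{\eps^2}{y_2}.
\]
Put
\[
w=\frac1{y_1-x}+\frac1{y_2}=\frac{z-x}{(y_1-x)y_2}.
\]
The left side of \eqref{eq:det} equals $xz$, which gives $\tau=-\eps^2w^2+\Oh(|\eps|^4)$.

By \eqref{eq:char}, the eigenvalue $\sigma$ in \eqref{eq:exp} satisfies $\sigma=\lambda(\xi)-\tau g(\sigma,\xi,\eta,\tau)/\psi(\sigma;\eta)$.
The arguments of $g$ differ from $(x,(x,0),y,0)$ by $\Oh(|\eps|^2+|x|^4)$.
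With \eqref{eq:psi} we obtain
\[
\sigma=x+\eps^2\Big(w+w^2\frac{G(x,y)}{\psi(x;y)}\Big)+\Oh(|x|^4+|\eps|^4).
\]
The bracket equals
\[
\frac{w}{(y_1-x)\,y_2\,\psi(x;y)}\;\Xi(x,y),
\]
and the first factor is finite and nonzero at $x=0$.
By \eqref{eq:exp} and Lemma~\ref{lem:rigid}, $\Xi(x,y)=\Oh(|x|^2)$.

So the holomorphic functions $\Xi(0,\cdot)$ and $\partial_x\Xi(0,\cdot)$ vanish on a nonempty open subset of $\mathbb R^2$.
By the identity theorem they vanish on the connected set $\Omega^2$.
\end{proof}

The last step uses Chebyshev's bound for polynomials, as do the classical stability limits for explicit methods.
Here the variable is $\tau$, in which even implicit splitting methods are polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose that \eqref{eq:stable} holds with $\kappa>\ell$.
For real $\omega$, put $y=(i\omega,-i\omega)$ and $c(\omega)=\partial_\sigma\psi(0;y)$.
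The function $c$ is analytic on $\mathbb R$, and $c(0)\ne0$ by \eqref{eq:psi}.
We can thus fix $\omega\in(\ell,\kappa)$ with $c(\omega)\ne0$.
Since $y_1+y_2=0$ and $y_1y_2=\omega^2$, Lemma~\ref{lem:Xi} gives
\[
\psi(0;y)=0,\qquad G(0,y)=\omega^2c(\omega).
\]

Let $\M_\tau$ be the method applied to the matrices \eqref{eq:proj} with $\xi=(0,0)$ and $\eta=y$.
The right side of \eqref{eq:char} becomes
\[
c(\omega)\,(\sigma^2+\omega^2\tau)+\Oh(|\sigma|^3+|\sigma\tau|+|\tau|^2).
\]
Set $\tau=-\sinh^2\phi$ and $\sigma=\phi\zeta$, divide by $\phi^2$, and let $\phi\downarrow0$.
The limit is $c(\omega)(\zeta^2-\omega^2)$, locally uniformly in $\zeta$.
By Hurwitz's theorem there is a root $\sigma=\omega\phi+o(\phi)$, so
\begin{equation}\label{eq:lower}
\rho(\M_\tau)\ge e^{\omega\phi+o(\phi)}\qquad(\tau=-\sinh^2\phi,\ \phi\downarrow0).
\end{equation}

For $\tau\in[0,1]$ we may take orthogonal projectors.
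Then $X_1$ and $X_2$ are skew-Hermitian of norm $\omega<\kappa$, and \eqref{eq:stable} gives $|\tr\M_\tau^n|\le2r$.
By Lemma~\ref{lem:poly}, this trace is a polynomial in $\tau$ of degree at most $d=\lfloor n\ell/2\rfloor$.
At $\tau=-\sinh^2\phi$, the extremal property of the Chebyshev polynomial $T_d$ yields
\[
|\tr\M_\tau^n|\le2r\,T_d(1-2\tau)=2r\cosh(2d\phi)\le2r\,e^{n\ell\phi}.
\]
Hence $\rho(\M_\tau)=\limsup_n|\tr\M_\tau^n|^{1/n}\le e^{\ell\phi}$.
This contradicts \eqref{eq:lower}, because $\omega>\ell$.
\end{proof}

\section{Summary}

We have determined the attainable order of unconditionally stable splitting methods for noncommuting sectorial and dissipative operators.
In a sector of half-angle below $\pi/2$ there is no barrier.
Deferred corrections with inconsistent diagonal weights give a contractive method of order $p$ with $p$ rounds of independent real solves, and a similar correction works with forward flows.
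For general dissipative operators the barrier is two, regardless of the blocks, the weights and the number of stored values.
A method of higher order and length $\ell$ is unstable for some $2\times2$ problem as soon as $\Delta t\|L_\nu\|$ may exceed $\ell$.
Our stability results concern linear problems in Hilbert spaces, and the methods we construct have large error constants.
How small these constants can be for a given sector remains open.

\end{document}
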